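\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\J{\mathcal{J}}

\title[Arrangements of minors and periodic chains]{Arrangements of Minors in the Positive Grassmannian and Periodic Chains in a Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The largest minors of a point in the positive Grassmannian form a simplex in a triangulation of the hypersimplex. Farber and Mandelshtam described the second largest minors in terms of this triangulation. They also conjectured that a minor at cubical distance $t$ from a maximal simplex of largest minors is at best $(t+1)$-st largest, and proved this in several cases. We give short proofs of these theorems by viewing a simplex as a periodic chain in a distributive lattice. First, we derive the restriction on second largest minors from the distributive law. We then obtain the results on cubical distance from the local maxima of a single function on the chain. The same argument proves the conjecture in $Gr^+(k,n)$ for all even $n$, and for all $t\le 5$. Finally, we show that the conjecture fails for $t=6$ in $Gr^+(3,7)$.
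\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the possible orderings of the Pl\"ucker coordinates of a point in the positive Grassmannian $Gr^+(k,n)$. The possible patterns of zero and positive coordinates were classified by Postnikov \cite{Pos}, and the inequalities between products of two minors by Skandera \cite{Ska}. Farber and Postnikov \cite{FP} turned to the minors themselves. They showed that the sets of largest minors are the sorted collections, which are the simplices of the triangulation of the hypersimplex studied in \cite{Stu,LP}.

Farber and Mandelshtam \cite{FM} studied the minors below the largest ones, and obtained two main results. The first describes the second largest minors \cite[Theorems 4.6 and 4.8]{FM}. The second concerns their conjecture that a minor $W$ at cubical distance $t$ from a maximal collection $\J$ of largest minors has at least $t$ distinct values above it. They proved this when $W$ is sorted with some element of $\J$, when $k=2$, and when $t\le 3$ \cite[Theorems 5.4 and 5.5]{FM}. The partial order on minors and its relation to cubical distance were later studied in \cite{AH}.

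We prove all four of these theorems, using only Sturmfels' triangulation and the three-term Pl\"ucker relation. In \cite{FM}, the restriction on second largest minors rests on a long case analysis of interval counts; here it is one application of the distributive law. The results on cubical distance are proved there by an inductive construction of planar grids in a graph on the $k$-subsets, together with a separate list of eight cases for $t=3$. Here we record the distance from $W$ to the successive elements of $\J$, and look at the highest local maximum of this function. Two short lemmas then give all of their cases, as well as every even $n$ and every $t\le5$. An explicit $3\times7$ matrix shows that the conjecture is false in general. To our knowledge, these additional cases and the counterexample are new.

Several ingredients come from earlier work. Our lattice is the lattice of cylindric shapes (see \cite{GK,Pos2}), and our chains are the minimal circuits of Lam and Postnikov \cite{LP}, unrolled. Log-supermodularity of minors is known \cite{Ska,Lam}; we include a short proof of the form we need. The plan of comparing both a chain of minors and a sequence of detours with one intermediate quantity is that of \cite{FM}, and our height plays the role of their swapping distance plus one. The parity argument for even $n$ is the one behind odd-even transposition sorting on even cycles (see \cite{HVYY}).

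\section{Background}
A point of $Gr^+(k,n)$ is represented by a real $k\times n$ matrix $A$ whose maximal minors $\Delta_I$, $I\in\binom{[n]}{k}$, are all positive. We assume $2\le k\le n-2$, since otherwise the triangulation below has a single maximal simplex and the theorems are trivial. If $a,b,c,d\in[n]$ are distinct and cyclically ordered, and $S$ is a $(k-2)$-set containing none of them, the three-term Pl\"ucker relation reads
$$\Delta_{Sac}\Delta_{Sbd}=\Delta_{Sbc}\Delta_{Sad}+\Delta_{Sab}\Delta_{Scd}.$$

\begin{definition}
The \emph{level} $\ell_A(W)$ of $W\in\binom{[n]}{k}$ is the number of distinct values $\Delta_I(A)$ with $\Delta_I(A)\ge\Delta_W(A)$. The sets of level $1$ form the \emph{arrangement of largest minors} of $A$. As in \cite{FM}, we call $W$ a \emph{$(t,\J)$-largest minor} if $\ell_A(W)=t$ for some $A\in Gr^+(k,n)$ whose arrangement of largest minors is $\J$. We call it a \emph{$(\ge t,\J)$-largest minor} if $\ell_A(W)\ge t$ for every such $A$.
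\end{definition}

\section{The triangulation and its lattice}
\subsection{Sorted collections}
Two sets $I=\{i_1<\dots<i_k\}$ and $J=\{j_1<\dots<j_k\}$ are \emph{sorted} if $i_1\le j_1\le i_2\le\dots\le i_k\le j_k$, or if this holds with $I$ and $J$ exchanged. For instance, sets that share $k-1$ elements are sorted. A collection is sorted if its elements are pairwise sorted. Let $\epsilon_I\in\R^n$ be the indicator vector of $I$. The convex hull of all the $\epsilon_I$ is the \emph{hypersimplex}.

\begin{theorem}[\cite{Stu}; see also \cite{LP}]\label{thm:stu}
The convex hulls of the sets $\{\epsilon_J: J\in\J\}$, for sorted collections $\J$, are the simplices of a triangulation of the hypersimplex. In particular, a maximal sorted collection has $n$ elements, and their indicator vectors form a basis of $\R^n$.
\end{theorem}

The vertices of the \emph{dual graph} $\Gamma_{(k,n)}$ are the maximal sorted collections. Two of them are adjacent if they share $n-1$ elements.

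\subsection{Periodic chains}
Let
$$L=\{a\in\Z^k : a_1<a_2<\dots<a_k<a_1+n\},$$
ordered coordinatewise. It is a distributive lattice under the coordinatewise minimum $\wedge$ and maximum $\vee$. We write $a<b$ if $a\le b$ and $a\ne b$. Put $\rho(a)=\sum a_i$ and $\|a-b\|=\sum|a_i-b_i|$, and let $e_1,\dots,e_k$ be the unit vectors. The map
$$\sigma(a)=(a_2,\dots,a_k,a_1+n)$$
is a bijection of $L$ that preserves order and distance. It increases every coordinate, and increases $\rho$ by $n$.

The entries of $a\in L$, taken modulo $n$, form a set $I\in\binom{[n]}{k}$. We call $a$ a \emph{lift} of $I$ and write $\Delta(a)=\Delta_I$. The lifts of $I$ form a single orbit of $\sigma$.

\begin{lemma}\label{lem:lattice}
\begin{enumerate}
\item If $a<b$ in $L$, then $a+e_i\in L$ and $a+e_i\le b$ for some $i$.
\item $I$ and $J$ are sorted if and only if every lift of $I$ is comparable with every lift of $J$.
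\end{enumerate}
\end{lemma}
\begin{proof}
(1) Extend the indices by $a_{i+k}=a_i+n$, and likewise for $b$. Start from any $i$ with $a_i<b_i$. If $a_{i+1}=a_i+1$, then $a_{i+1}\le b_i<b_{i+1}$ and we pass to $i+1$. Since $k<n$, we reach an index with $a_i<b_i$ and $a_i+1<a_{i+1}$, as required.

(2) Let $a,b$ be the lifts with entries in $[n]$. Sortedness means that $a\le b\le\sigma a$ or $b\le a\le\sigma b$, and then all the lifts form a chain. Conversely, suppose they form a chain, and say $a\le b$. Since $a_1+n>b_k$, we get $b\le\sigma a$.
\end{proof}

Thus the lifts of a sorted collection form a $\sigma$-invariant chain. By (1), the part of this chain between $a$ and $\sigma a$ can be refined into $n$ unit steps, and the refinement can be extended periodically. So the maximal sorted collections correspond to the chains
$$\cdots<v_{-1}<v_0<v_1<\cdots\quad\text{in $L$, with}\quad\rho(v_p)=p,\quad v_{p+n}=\sigma v_p.$$
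Each step raises one entry from some $x$ to $x+1$, and we \emph{label} it by $x$ modulo $n$. Every label occurs exactly once on the way from $a$ to $\sigma a$.

The only integer point other than $v_p$ that can lie strictly between $v_{p-1}$ and $v_{p+1}$ is
$$v_p^*=v_{p-1}+v_{p+1}-v_p.$$
If $v_p^*\in L$ and $v_p^*\ne v_p$, we may replace $v_r$ by $v_r^*$ for all $r\equiv p\pmod n$. Following \cite{FM}, we call this the \emph{detour} at $p$. At each such $r$ it exchanges the two adjacent steps, which are in different coordinates. Adjacent collections have chains that differ in one residue class, so the edges of $\Gamma_{(k,n)}$ are exactly the detours.

Call a set of positions \emph{independent} if no two of them differ by $1$ modulo $n$. Detours at independent positions do not affect one another, so they span a cube in $\Gamma_{(k,n)}$.

\subsection{Minors on the lattice}
\begin{lemma}\label{lem:super}
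If $a,b\in L$ are incomparable, then $\Delta(a)\Delta(b)<\Delta(a\wedge b)\Delta(a\vee b)$ on $Gr^+(k,n)$.
\end{lemma}
\begin{proof}
Let $c=a\wedge b$, and use induction on $\|a-b\|$. If $a=c+e_i$ and $b=c+e_j$, put $x=c_i$ and $y=c_j$, and let $S$ consist of the other entries of $c$, all taken modulo $n$. The claim follows from the Pl\"ucker relation for $x,x+1,y,y+1$:
\begin{equation}\label{eq:square}
\Delta(a\wedge b)\Delta(a\vee b)=\Delta(a)\Delta(b)+\Delta_{S,x,x+1}\Delta_{S,y,y+1}.
\end{equation}
Otherwise, by symmetry and Lemma~\ref{lem:lattice}(1), we may choose $z\in L$ with $c<z<a$. By induction,
$$\Delta(z)\Delta(b)<\Delta(c)\Delta(z\vee b),\qquad \Delta(a)\Delta(z\vee b)<\Delta(z)\Delta(a\vee b).$$
Multiplying these gives the claim.
\end{proof}

\begin{corollary}\label{cor:up}
If $b$ is a lift of a largest minor and $a$ is incomparable with $b$, then $\Delta(a)<\Delta(a\wedge b)$ and $\Delta(a)<\Delta(a\vee b)$.
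\end{corollary}

In particular, we recover the fact from \cite{FP} that the largest minors form a sorted collection.

\section{Second largest minors}
The two theorems of this section are Theorems 4.6 and 4.8 of \cite{FM}. The first does not require $\J$ to be maximal.

\begin{theorem}\label{thm:necessary}
If $W$ is a $(2,\J)$-largest minor, then at most one element of $\J$ is not sorted with $W$. Hence either $\J\cup\{W\}$ is sorted, or some $J\in\J$ is not sorted with $W$ and $(\J\setminus\{J\})\cup\{W\}$ is sorted.
\end{theorem}
\begin{proof}
Fix a lift $w$ of $W$, and let $C$ be the chain of all lifts of elements of $\J$. If the claim fails, $C$ contains elements $u<u'$ that are both incomparable with $w$. As $W$ is second largest, Corollary~\ref{cor:up} shows that $w\wedge u'$ and $w\vee u$ lie in $C$. Since $u\not\le w$, we must have $w\wedge u'\le u$. Since $w\not\le u'$, we must have $u'\le w\vee u$. Therefore
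$$u'=u'\wedge(w\vee u)=(u'\wedge w)\vee u=u,$$
a contradiction.
\end{proof}

\begin{theorem}\label{thm:second}
Let $\J$ be a maximal sorted collection and let $W\notin\J$. Then $W$ is a $(2,\J)$-largest minor if and only if it belongs to a neighbor of $\J$ in $\Gamma_{(k,n)}$. Such minors correspond bijectively to the edges at $\J$, so there are at most $n$ of them.
\end{theorem}

For the proof we need a result of Farber and Postnikov, which follows quickly from Lemma~\ref{lem:super}. It also shows that the maximal arrangements of largest minors are exactly the maximal sorted collections.

\begin{lemma}[\cite{FP}]\label{lem:torus}
Let $\J$ be a maximal sorted collection. The columns of any $A\in Gr^+(k,n)$ can be rescaled by positive numbers so that $\Delta_J=1$ for $J\in\J$ and all other minors are less than $1$.
\end{lemma}
\begin{proof}
The equations $\Delta_J=1$ are linear in the logarithms of the scalars, and are solvable by Theorem~\ref{thm:stu}. Suppose $w$ is not on the chain $(v_p)$ of $\J$, and let $q$ be the largest index with $w\not\le v_q$. Then $w\vee v_q=v_{q+1}\ne w$, so $w$ and $v_q$ are incomparable. Lemma~\ref{lem:super} gives $\Delta(w)<\Delta(w\wedge v_q)$. Hence the maximum is attained only on $\J$.
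\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Necessity follows from Theorem~\ref{thm:necessary} and the maximality of $\J$. Different detours introduce different sets, because $\rho(v_p^*)=p$. It remains to prove sufficiency. As in \cite{FM}, we make two pairs of columns nearly parallel.

Take $0\le\theta_1<\dots<\theta_n<\pi$, and let $A$ have entries $A_{ri}=\cos^{k-r}\theta_i\,\sin^{r-1}\theta_i$. By Vandermonde's formula, $\Delta_I$ is the product of the numbers $d_{ij}=|\sin(\theta_j-\theta_i)|$ over the pairs in $I$. These are the distances between $n$ cyclically ordered points on a circle of diameter $1$. Now rescale $A$ by Lemma~\ref{lem:torus}, which multiplies the three terms of \eqref{eq:square} by the same factor. If the detour at $p$ exchanges steps labeled $x$ and $y$, we obtain
$$\Delta(v_p^*)=\frac{\Delta(v_p)\Delta(v_p^*)}{\Delta(v_{p-1})\Delta(v_{p+1})}=1-\frac{d_{x,x+1}\,d_{y,y+1}}{d_{x,y}\,d_{x+1,y+1}}.$$
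Let $x,y$ be the labels of the detour that introduces $W$. Choose the points so that $d_{x,x+1}=d_{y,y+1}=\varepsilon\to0$, while all other distances stay bounded away from zero. The last fraction is then $O(\varepsilon^2)$ for $W$. Any other detour has a different pair of labels, so its fraction is at least a positive constant times $\varepsilon$. For small $\varepsilon$, then, $\Delta_W$ is the largest of the minors introduced by detours. By necessity, it is second largest.
\end{proof}

\section{The $t$-th largest minors}
We first state the results on cubical distance, then prove them, and finally show that the conjecture behind them does not hold in general. Throughout, $\J$ is a maximal sorted collection with chain $(v_p)$.

\subsection{Cubical distance}
\begin{definition}[\cite{FM}]
A \emph{move} passes between two vertices of a cube, of any dimension, in $\Gamma_{(k,n)}$. The \emph{cubical distance} $cube_d(\J,W)$ is the least number of moves that lead from $\J$ to a collection containing $W$.
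\end{definition}

\begin{conjecture}[{\cite[Conjecture 5.3]{FM}}]\label{conj}
If $W\notin\J$ and $cube_d(\J,W)=t$, then $W$ is a $(\ge t+1,\J)$-largest minor.
\end{conjecture}

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj} is true in each of the following cases:
\begin{enumerate}
\item $W$ is sorted with some element of $\J$;
\item $n$ is even;
\item $t\le(n+3)/2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:small}
Conjecture~\ref{conj} is true whenever $k\in\{2,n-2\}$ or $t\le5$.
\end{corollary}

Case (1) is Theorem 5.5 of \cite{FM}, and the corollary contains their Theorem 5.4.

\subsection{Peaks of the distance function}
Fix a lift $w$ of $W$, and put
$$\delta(p)=\|v_p-w\|,\qquad s_p=\delta(p)-\delta(p-1)\in\{1,-1\}.$$
If $v_p-v_{p-1}=e_i$, then $s_p=1$ exactly when $(v_p)_i>w_i$. Since $\delta(p+n)=\|v_p-\sigma^{-1}w\|$ and $\sigma^{-1}w\le w$, it follows that
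\begin{equation}\label{eq:mono}
s_{p+n}\ge s_p\quad\text{for all }p.
\end{equation}

\begin{definition}
A \emph{peak} is a local maximum $p$ of $\delta$, and its \emph{height} is $\delta(p)$. A \emph{valley} is a local minimum. Let $h(\J)$ be the greatest height of a peak, or $1$ if there are no peaks.
\end{definition}

If $p$ is a peak, with $v_p-v_{p-1}=e_i$ and $v_{p+1}-v_p=e_j$, then
\begin{equation}\label{eq:peak}
w_i<(v_p)_i\quad\text{and}\quad w_j>(v_p)_j.
\end{equation}
So $w$ is incomparable with $v_p$, and $\delta(p)\ge|p-\rho(w)|+2$. For large $|p|$ the two are comparable, and $\delta(p)=|p-\rho(w)|$. Thus there are finitely many peaks. If there are none, then $\delta$ first decreases and then increases, so the last equality holds for every $p$ and $w$ lies on the chain. Hence $h(\J)=1$ if and only if $W\in\J$.

The next two lemmas compare $h(\J)$ with the level and with the cubical distance.

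\begin{lemma}\label{lem:level}
If $\J$ is the arrangement of largest minors of $A$ and $p$ is a peak, then $\ell_A(W)\ge\delta(p)$.
\end{lemma}
\begin{proof}
We use induction on $\delta(p)$. Since $W\notin\J$, the claim holds for $\delta(p)=2$. If $\delta(p)>2$, then $w$ does not lie between $v_{p-1}$ and $v_{p+1}$.

Suppose that $w\not\le v_{p+1}$, and let $q\ge p+1$ be the largest index with $w\not\le v_q$. As $v_p\not\le w$, the elements $w$ and $v_q$ are incomparable. By Corollary~\ref{cor:up}, $w'=w\wedge v_q$ satisfies $\Delta(w')>\Delta(w)$. Since $w\le v_{q+1}$, we obtain $w'$ by subtracting $1$ from the only coordinate in which $w$ exceeds $v_q$. Therefore $\|v_r-w'\|=\delta(r)-1$ for all $r\le q$. So $p$ is a peak of height $\delta(p)-1$ for $w'$, and the claim follows by induction.

If instead $v_{p-1}\not\le w$, argue symmetrically with $w'=w\vee v_q$, where $q\le p-1$ is the smallest index with $v_q\not\le w$.
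\end{proof}

\begin{lemma}\label{lem:move}
There is a detour at every peak. If the set of highest peaks is nonempty and independent, then the detours at these peaks form a move that decreases $h$.
\end{lemma}
\begin{proof}
Let $p$ be a peak. By \eqref{eq:peak} we have $i\ne j$ and $v_p^*=v_{p-1}\vee(w\wedge v_{p+1})\in L$, so the detour at $p$ exists. It exchanges $s_r$ and $s_{r+1}$ for all $r\equiv p\pmod n$. None of these $r$ is a valley, since \eqref{eq:mono} gives $s_r=1$ when $r\ge p$, and $s_{r+1}=-1$ when $r\le p$. So the detour lowers the peaks congruent to $p$ by $2$, and changes no other value of $\delta$.

After the move, each peak is either an old peak that was not lowered, or a neighbor of one that was. In both cases its height is less than $h(\J)$.
\end{proof}

\begin{example}
Consider the example with $k=3$, $n=8$ and $w=(3,5,6)$ that is used in \cite[Section 5.2]{FM}. Omitting commas, one period of the chain is
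$$\begin{array}{c|cccccccc}
v_p&146&147&247&248&249&349&359&459\\ \hline
\delta(p)&3&4&3&4&5&4&3&4
\end{array}$$
Here $h(\J)=5$. Lemma~\ref{lem:level} produces $\Delta_{356}<\Delta_{346}<\Delta_{347}<\Delta_{348}<\max_I\Delta_I$, and repeated use of Lemma~\ref{lem:move} reaches $W$ within four moves.
\end{example}

We can now prove the theorem and its corollary.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h=h(\J)$. By Lemma~\ref{lem:level}, it suffices to show that $t\le h-1$. This follows from repeated use of Lemma~\ref{lem:move}, provided that the highest peaks are independent at every stage. Note that two peaks are never consecutive integers.

(1) By Lemma~\ref{lem:lattice}(2), we have $v_m\le w\le v_{m+n}$ for some $m$. All the peaks lie strictly between $m$ and $m+n$, so they are independent. No detour is made at $m$, so the same holds after the move.

(2) Peaks of equal height have the same parity, so for even $n$ they are independent.

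(3) If $h>(n+3)/2$, then $h>t$ and we are done. Otherwise, every peak satisfies $|p-\rho(w)|\le h-2$, so two peaks $p<q$ satisfy $q-p\le2h-4\le n-1$. The equality $q=p+n-1$ would give $s_{p+n}=-1<s_p$, contrary to \eqref{eq:mono}. So the peaks are independent, and the bound on $h$ persists after the move.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
The simplex of $\J$ lies in no facet of the hypersimplex. So each $x\in[n]$ belongs to some element of $\J$ and is missing from another. If $k=2$, choose $J\in\J$ that meets $W$. If $k=n-2$, choose $J\in\J$ whose complement meets that of $W$. Then $J$ and $W$ share $k-1$ elements, and case (1) applies. This covers $n\le5$. Case (2) covers $n=6$, and case (3) covers $t\le5$ for $n\ge7$.
\end{proof}

\subsection{A counterexample in $Gr^+(3,7)$}
For odd $n$, two highest peaks can be adjacent modulo $n$. We close by showing that this is a real obstruction. Nothing above depends on this subsection.

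\begin{theorem}\label{thm:counter}
Conjecture~\ref{conj} is false for $k=3$, $n=7$ and $t=6$.
\end{theorem}

We need a lower bound on cubical distance. The first assertion of the next lemma is stated without proof in \cite[Claim 5.12]{FM}.

\begin{lemma}\label{lem:cubes}
Every move consists of detours at an independent set of positions. A move decreases $h$ by at most $1$, and it decreases $h$ only if it makes a detour at every highest peak.
\end{lemma}
\begin{proof}
Color each edge of $\Gamma_{(k,n)}$ by the position of its detour modulo $n$. The edges at a vertex have different colors, and no color occurs exactly once on a cycle. So the colors around a $4$-cycle are $p,q,p,q$. Here $q\not\equiv p\pm1$, since otherwise going around the cycle would permute three distinct labels cyclically. Thus parallel edges of a cube have the same color, and its colors form an independent set. This proves the first assertion.

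At the positions of its detours, a move turns peaks into valleys and valleys into peaks, and it changes no other value of $\delta$. Let $p$ be a peak of height $h=h(\J)$. If no detour is made at $p$, then either $p$ remains a peak or one of its neighbors becomes a higher peak. If a detour is made at $p$, then $p$ becomes a valley with value $h-2$. In that case either the nearest peak has height at least $h-1$, or no peak is left, and then $h-2=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\J=\{146,246,247,257,357,457,467\}$ and $W=123$, with the lift $w=(2,3,8)$. Then
$$\begin{array}{c|ccccccccccc}
p&8&9&10&11&12&13&14&15&16&17&18\\ \hline
v_p&035&045&046&146&246&247&257&357&457&467&468\\
\delta(p)&5&6&5&4&3&2&3&4&5&6&5
\end{array}$$
Since $v_8\le w\le v_{18}$, the only peaks are $9$ and $17$. Both have height $6$, and they differ by $1$ modulo $7$. By Lemma~\ref{lem:cubes}, we still have $h\ge6$ after the first move, and at least five more moves are needed. On the other hand, a detour at $9$ followed by one at $17$ gives $h\le5$. Four more moves then suffice, by the proof of case (3). So $cube_d(\J,W)=6$.

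Now let
$$A=\begin{pmatrix}
0.1&1&0.1&0&-1&-1&0\\
-0.02&0&0.9&1&1&0.5&0\\
0.9&0&-0.02&0&0.5&1&1
\end{pmatrix}.$$
The exact values of its $35$ maximal minors are as follows.
$$\begin{array}{l|l@{\qquad}l|l}
\Delta_I&I&\Delta_I&I\\ \hline
1&\text{all }I\in\J&0.5&245,\ 267,\ 456,\ 567\\
0.95&145,\ 367&0.47&126,\ 235\\
0.9476&135,\ 136&0.1&147,\ 347\\
0.91&125,\ 236&0.092&134,\ 137\\
0.9&124,\ 237&0.08&157,\ 346\\
0.8096&123&0.03&167,\ 345\\
0.75&256&0.02&127,\ 234\\
0.515&156,\ 356&&
\end{array}$$
Thus $A\in Gr^+(3,7)$, its arrangement of largest minors is $\J$, and $\ell_A(W)=6$. The conjecture would require $\ell_A(W)\ge7$.
\end{proof}

By Theorem~\ref{thm:main} and Corollary~\ref{cor:small}, there is no counterexample with smaller $n$ or smaller $t$.

\end{document}
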